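\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\End}{End}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title{Higher derivations and Hironaka's additive group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be the additive group scheme which Hironaka attaches to a
point of a projective space over a field of characteristic $p$. We
prove that if $B$ has exponent $e\geq 1$, then $\dim B\geq 2p^e-1$.
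This was conjectured in 1973 by Mizutani, who proved the case $e=1$,
\cite{Mizutani}. We also determine, for every $e$, all the schemes
which attain the bound. They are hypersurfaces, and for $e\geq 2$
they include more than Mizutani's examples. The same method gives a
sharp extension of the Hironaka--Mizutani theorem on near points of a
permissible blow-up to all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be a field of characteristic $p>0$, let
$S=\kk[x_0,\ldots,x_n]$, and let $\pp$ be a point of $\PP^n_\kk$, that
is, a homogeneous prime ideal of $S$ other than $S_+$. Write $\nu(f)$
for the order of $f\in S$ in the regular local ring $S_\pp$. A
non-zero form $f$ satisfies $\nu(f)\leq \deg f$, and the forms for
which equality holds span a graded subalgebra $U$ of $S$. Hironaka
\cite{HironakaAdd} proved that $U$ is generated by \emph{additive
forms}, that is, by forms $\sum a_ix_i^{p^e}$. Hence the ideal
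\[\HH=U_+S\]
defines a subgroup scheme $B=\Spec S/\HH$ of the vector group
$\Spec S$, called the \emph{Hironaka scheme} of $\pp$. Its ring of
invariants is $U$, so $\HH$ is a Hilbert ideal and the coordinate ring
of $B$ is an algebra of coinvariants.

These schemes come from resolution of singularities: if a permissible
blow-up fails to improve a singularity at the point $\pp$ of the
exceptional fibre, then the normal cone is stable under translation by
$B$ \cite{HironakaNum}. Over a perfect field $B$ is a linear subspace.
Over an imperfect field it need not be, but it is then forced to be
large. Hironaka showed that $B$ is linear when $\dim B\leq p$. Oda
\cite{Oda1,Oda2} characterized Hironaka schemes by means of the
differential operators of $\kk$ and classified those of dimension at
most five, and Mizutani \cite{Mizutani} found the exact threshold for
linearity. This threshold is the source of the hypothesis
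$p\geq \frac12\dim X+1$ in \cite[Theorem~2.14]{CJS}, which Cossart,
Jannsen and Saito name as one of two main obstructions to carrying
their resolution of surfaces to higher dimensions.

Some notation is needed to state the results. Let $L_e$ be the space
of additive forms of degree $p^e$ and put $N_e=L_e\cap U$. The
$\kk$-span $N_{e-1}^{[p]}$ of the $p$th powers of the elements of
$N_{e-1}$ lies in $N_e$ and has the same dimension as $N_{e-1}$. So
there is a least $e\geq 0$ such that $N_j=N_{j-1}^{[p]}$ for all
$j>e$. It is called the \emph{exponent} of $B$, or of $\pp$. If
$\HH\neq0$, then $p^e$ is the top degree in a minimal generating set
of $\HH$, and $B$ is linear precisely when $e=0$. Mizutani's theorem
reads as follows.

\begin{Proposition}[\cite{Mizutani}]\label{miz}
Suppose that $B$ is not linear. Then $\dim B\geq 2p-1$. If equality
holds and $\pp$ contains no non-zero linear form, then $n+1=2p$ and,
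in suitable coordinates, $\HH$ is generated by
\begin{equation}\label{first}
\sum_{j=0}^{p-1}t^j\,(x_{1,j}^p+b\,x_{2,j}^p),
\qquad\text{where } t,b\in\kk \text{ and } [\kk^p(t,b):\kk^p]=p^2.
\end{equation}
\end{Proposition}

In the same paper Mizutani gave examples of exponent $e$ and dimension
$2p^e-1$ for every $e$, and conjectured that no smaller dimension is
possible. To our knowledge this has remained open for all $e\geq 2$.
Our aim is to prove the conjecture, and to extend the classification in
Proposition \ref{miz} to every exponent.

We define \emph{standard forms} of degree $q=p^e$ in $2q$ variables by
recursion on $e\geq1$. Up to a non-zero scalar and a linear change of
variables, they are the forms (\ref{first}) if $e=1$, and the forms
\begin{equation}\label{step}
\sum_{j=0}^{p-1}t^{jr}\,g(x_{1,j}^p,\ldots,x_{2r,j}^p)
\end{equation}
if $e\geq 2$. Here $r=q/p$, $t\in\kk\setminus\kk^p$, and $g$ is any
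standard form of degree $r$.

\begin{Theorem}\label{central}
Let $e\geq 1$ and $q=p^e$.
\begin{enumerate}
\item If $B$ has exponent $e$, then $\dim B\geq 2q-1$. Thus the
Hilbert ideal of any Hironaka scheme $B$ is generated in degrees at
most $\frac12(\dim B+1)$.
\item Suppose that $B$ has exponent $e$ and that $\pp$ contains no
non-zero linear form. Then $\dim B=2q-1$ if and only if $n+1=2q$ and
$\HH$ is generated by a standard form of degree $q$.
\item Every standard form of degree $q$ defines a Hironaka scheme of
exponent $e$.
\item If $[\kk:\kk^p]\geq p^2$, then there are Hironaka schemes over
$\kk$ of exponent $e$ in every dimension $d\geq 2q-1$.
\end{enumerate}
\end{Theorem}

The method is adapted from the work of Elmer and Sezer \cite{ES} on
coinvariants of $p$-groups. They expand a translation into a higher
derivation, whose components of low order preserve the Hilbert ideal
and act on monomials one base $p$ digit at a time, and they bound the
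coinvariants from below by counting monomials. We apply this to
translations of a $p$-basis of the ground field instead of the
variables. Oda's Jacobian criterion says how these act on $\HH$. A
generator of degree $p^e$ then yields a monomial whose digits add up
to at least $e(p-1)+1$, and its derivatives supply the required number
of dimensions.

The inequality is proved in section two and the classification in
section three. In the last section we return to blow-ups. We show that
a near point of a permissible blow-up of $X$ lies on the directrix
formed over $\kk^{1/p^m}$ as soon as
$\dim X\leq 2p^{1+p+\cdots+p^m}-2$, and that this bound is sharp. The
case $m=0$ is the Hironaka--Mizutani theorem used in \cite{CJS}.

\section{Main Results}\label{two}

We fix $e\geq1$ and $q=p^e$. If $e$ is at least the exponent of $B$,
then $\HH$ and $N_eS$ have the same radical. Over an algebraic closure
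of $\kk$, a basis of $N_e$ consists of $q$th powers of independent
linear forms. Therefore
\begin{equation}\label{dim}
\dim B=\dim_\kk L_e/N_e\qquad\text{if $e$ is at least the exponent of $B$.}
\end{equation}

Choose a $p$-basis $(t_\lambda)_{\lambda\in I}$ of $\kk$, possibly
infinite. A \emph{multi-index} is a family
$\alpha=(\alpha_\lambda)_{\lambda\in I}$ of non-negative integers,
almost all zero, and $|\alpha|=\sum\alpha_\lambda$. Let $\rho\geq p$ be
a power of $p$. We call $\alpha$ \emph{$\rho$-reduced} if all
$\alpha_\lambda<\rho$. The monomials $t^\alpha$ with $\alpha$
$\rho$-reduced form a basis of $\kk$ over $\kk^\rho$. Hence there is a
homomorphism of $\kk^\rho$-algebras
\[T_\rho:\kk\longrightarrow
\kk[u_\lambda:\lambda\in I]/(u_\lambda^\rho:\lambda\in I),
\qquad t_\lambda\longmapsto t_\lambda+u_\lambda .\]
We write $T_\rho(a)=\sum_\alpha\Delta^\alpha(a)u^\alpha$, so that
$\Delta^\alpha(t^\beta)=\binom{\beta}{\alpha}t^{\beta-\alpha}$. Since
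$T_{p\rho}$ reduces to $T_\rho$, the operator $\Delta^\alpha$ does not
depend on $\rho$. We have
$\Delta^\alpha\Delta^\beta=\binom{\alpha+\beta}{\alpha}\Delta^{\alpha+\beta}$.
The operator belonging to $u_\lambda^j$ is written $\Delta_\lambda^j$,
so that $\Delta^1_\lambda=\partial/\partial t_\lambda$. These operators
act on vectors and on forms through their coefficients.

Let $\kappa$ be the residue field of $S_\pp$ and let $\xi_i\in\kappa$
be the image of $x_i$. Choose $i_0$ with $\xi_{i_0}\neq0$ and put
$c_i=(\xi_i/\xi_{i_0})^q$. For $p\leq\rho\leq q$ we define
\[\theta_\rho:L_e\longrightarrow \kappa[u_\lambda]/(u_\lambda^\rho),
\qquad \theta_\rho\Bigl(\sum a_ix_i^q\Bigr)=\sum T_\rho(a_i)\,c_i .\]
We abbreviate $T_q$ and $\theta_q$ to $T$ and $\theta$, and write $(u)$
for the ideal generated by all the $u_\lambda$. Let $D^\alpha$ be the
$\kappa$-linear operator
$u^\beta\mapsto\binom{\beta}{\alpha}u^{\beta-\alpha}$. For $a\in\kk$,
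$h\in L_e$ and $\rho$-reduced $\alpha$ we have
\begin{equation}\label{rules}
\theta_\rho(ah)=T_\rho(a)\theta_\rho(h),\qquad
\theta_\rho(\Delta^\alpha h)=D^\alpha\theta_\rho(h).
\end{equation}

The first two lemmas are essentially known from \cite{Oda1}. We prove
them in the form in which they will be used, beginning with the
Jacobian criterion.

\begin{Lemma}\label{jacobian}
A form $h\in L_e$ lies in $N_e$ if and only if $\theta(h)\in(u)^q$.
\end{Lemma}

\begin{proof}
Extend $T$ to a ring homomorphism
\[\tau:S\longrightarrow
\kappa[u_\lambda,v_0,\ldots,v_n]/(u_\lambda^q,v_i^q),\qquad
x_i\longmapsto\xi_i+v_i.\]
The target is local with maximal ideal $\nn=(u,v)$, and
$\tau^{-1}(\nn)=\pp$. So $\tau$ extends to $R=S_\pp$, whose maximal
ideal we call $\mm$. The $dt_\lambda$ and $dx_i$ form a basis of
$\Omega_{R/\mathbb{F}_p}$, so the map $\mm/\mm^2\to\nn/\nn^2$ induced
by $\tau$ is the natural map
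$\mm/\mm^2\to\Omega_{R/\mathbb{F}_p}\otimes\kappa$. This is injective
because $\kappa$ is separable over $\mathbb{F}_p$, see
\cite[Theorems~25.2 and~26.9]{Matsumura}. In degrees less than $q$ the
associated graded rings of both local rings are symmetric algebras.
Hence $\mm^j/\mm^{j+1}\to\nn^j/\nn^{j+1}$ is injective for $j<q$, and
$\tau^{-1}(\nn^q)=\mm^q$. Finally $\tau(h)=\xi_{i_0}^q\theta(h)$.
\end{proof}

\begin{Lemma}\label{descent}
\begin{enumerate}
\item The kernel of $\theta_\rho$ is spanned by the forms in
$L_e\cap\pp$ with coefficients in $\kk^\rho$. In particular, $\theta$
is injective if $\pp$ contains no non-zero linear form.
\item We have $N_e=N_{e-1}^{[p]}$ if and only if
$\Delta^1_\lambda(N_e)\subseteq N_e$ for all $\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the constant term identity of \cite{ES}. The $\kk^\rho$-linear
operator $\Pi=\sum(-t)^\alpha\Delta^\alpha$, where $\alpha$ runs over
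the $\rho$-reduced multi-indices, fixes $1$ and sends every other
basis monomial $t^\beta$ to $(t-t)^\beta=0$. So if
$h=\sum t^\beta h_\beta$, where the $\beta$ are $\rho$-reduced and the
$h_\beta$ have coefficients in $\kk^\rho$, then
$h_\beta=\Pi(t^{-\beta}h)$. It follows that a $\kk$-subspace of $L_e$
which is stable under $\Delta^\alpha$ for all $\rho$-reduced $\alpha$
is spanned by forms with coefficients in $\kk^\rho$.

By (\ref{rules}) this applies to $\ker\theta_\rho$. If
$h=\sum a_ix_i^q$ has coefficients in $\kk^\rho$, then
$\theta_\rho(h)=\sum a_ic_i$, which vanishes exactly when $h\in\pp$.
For $\rho=q$ such an $h$ is the $q$th power of a linear form. This
gives (1).

If $N_e$ is stable under the $\Delta^1_\lambda$, then the case $\rho=p$
shows that it is spanned by forms $g^p$ with $g\in L_{e-1}$. As
$\nu(g^p)=p\nu(g)$, these $g$ lie in $N_{e-1}$. The converse holds
because $\Delta^1_\lambda(ag^p)=\Delta^1_\lambda(a)g^p$.
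\end{proof}

Write $\alpha_\lambda=\sum_j\alpha_{\lambda,j}p^j$ with
$0\leq\alpha_{\lambda,j}<p$. We call the $\alpha_{\lambda,j}$ the
\emph{digits} of $\alpha$, and $j$ the \emph{place} of the digit
$\alpha_{\lambda,j}$. We write $\beta\preceq\alpha$ if
$\beta_{\lambda,j}\leq\alpha_{\lambda,j}$ for all $\lambda$ and $j$. By
Lucas' theorem this is equivalent to $\binom{\alpha}{\beta}\neq0$ in
$\kk$. A set of multi-indices is \emph{closed} if with $\alpha$ it
contains every $\beta\preceq\alpha$.

Fix a total order on the pairs $(\lambda,j)$. We say that $\alpha$
\emph{comes before} $\beta$ if $|\alpha|<|\beta|$, or if
$|\alpha|=|\beta|$ and $\alpha$ has the larger digit at the first pair
where their digits differ. The \emph{lead index} of a non-zero element
of $\kappa[u_\lambda]/(u_\lambda^\rho)$ is the first $\alpha$ such that
$u^\alpha$ occurs in it. Let $\Lambda(\rho)$ be the set of lead indices
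of the non-zero elements of $\theta_\rho(L_e)$, and put
$\Lambda=\Lambda(q)$. A subscript $<d$ selects the multi-indices with
$|\alpha|<d$.

\begin{Lemma}\label{lead}
\begin{enumerate}
\item The set $\Lambda(\rho)$ is finite and closed, and
$\dim L_e/N_e\geq|\Lambda(\rho)_{<q}|$.
\item If $\dim L_e/N_e=|\Lambda_{<q}|$, then all $c_i$ lie in $\kk$.
\item If all $c_i$ lie in $\kk$, then $\theta^{-1}((u)^d)$ has
codimension $|\Lambda_{<d}|$ in $L_e$ for every $d$, and $\ker\theta$
has codimension $|\Lambda|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\theta_\rho(h)$ has lead index $\alpha$, and let
$\gamma\preceq\alpha$. The operator $D^\gamma$ kills $u^{\alpha'}$
unless $\gamma\preceq\alpha'$, and in that case it sends $u^{\alpha'}$
to a non-zero multiple of $u^{\alpha'-\gamma}$. These subtractions
involve no borrowing, so they preserve the order. Hence
$\theta_\rho(\Delta^\gamma h)$ has lead index $\alpha-\gamma$. Every
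$\beta\preceq\alpha$ is of this form, so $\Lambda(\rho)$ is closed.

Let $V_\alpha$ be the set of $h\in L_e$ such that no multi-index which
comes before $\alpha$ occurs in $\theta_\rho(h)$. Since
$T_\rho(a)\equiv a$ modulo $(u)$, formula (\ref{rules}) shows that
$V_\alpha$ is a $\kk$-subspace and that the coefficient of $u^\alpha$
in $\theta_\rho(h)$ is a $\kk$-linear map $V_\alpha\to\kappa$. Its
image $E_\alpha$ is non-zero exactly when $\alpha\in\Lambda(\rho)$.
The $V_\alpha$ with $\alpha\in\Lambda(\rho)$ are therefore distinct
members of a chain of subspaces, so there are finitely many. They
filter $L_e/\ker\theta_\rho$ with quotients $E_\alpha$, and
\[\operatorname{codim}\theta_\rho^{-1}((u)^d)
=\sum_{\alpha\in\Lambda(\rho)_{<d}}\dim_\kk E_\alpha .\]
By Lemma \ref{jacobian} we have
$N_e\subseteq\theta_\rho^{-1}((u)^q)$, with equality for $\rho=q$.
This proves (1). Under the hypothesis of (2) the space
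$E_0=\sum\kk c_i$ is one-dimensional, and it contains $c_{i_0}=1$.
Under the hypothesis of (3) every non-zero $E_\alpha$ equals $\kk$.
\end{proof}

We call a multi-index \emph{$q$-minimal} if its non-zero digits are
two digits $p-1$ and $1$ in place $0$, together with a single digit
$p-1$ in each of the places $1,\ldots,e-1$.

\begin{Lemma}\label{digits}
\begin{enumerate}
\item If the digits of $\alpha$ add up to at least $A(p-1)+1$, then
there are at least $2p^A$ multi-indices $\beta\preceq\alpha$. In case
of equality the non-zero digits of $\alpha$ are $A$ copies of $p-1$
and one further digit $1$.
\item Let $\alpha$ be $q$-reduced with $|\alpha|=q$, and suppose that
some $\alpha_\lambda$ is prime to $p$. Then there are at least $2q$
multi-indices $\beta\preceq\alpha$, with equality if and only if
$\alpha$ is $q$-minimal.
\end{enumerate}
\end{Lemma}

\begin{proof}
The number in question is $\prod(\alpha_{\lambda,j}+1)$. Replacing two
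digits $0<a\leq b<p-1$ by $a-1$ and $b+1$ strictly decreases this
product. So if the digit sum is $v(p-1)+w$ with $0\leq w<p-1$, the
product is at least $p^v(w+1)$, and equality requires that all
non-zero digits but at most one equal $p-1$. This bound increases
strictly with the digit sum, and it is $2p^A$ when the sum is
$A(p-1)+1$. This proves (1).

For (2), put $n_j=\sum_\lambda\alpha_{\lambda,j}$. Then
$\sum_{j<e}n_jp^j=p^e$ and $n_0>0$. So for $1\leq j\leq e$ we have
$\sum_{i<j}n_ip^i=m_jp^j$ with a positive integer $m_j$, and $m_e=1$.
Thus $n_0=pm_1$ and $n_j=pm_{j+1}-m_j$ for $1\leq j<e$, whence
\[\sum_{j=0}^{e-1}n_j=p+(p-1)\sum_{j=1}^{e-1}m_j\geq e(p-1)+1.\]
Now (1) gives the inequality. In case of equality all $m_j$ are $1$,
so $n_0=p$ and $n_j=p-1$ for $1\leq j<e$. Together with the
description of the digits in (1), this says that $\alpha$ is
$q$-minimal. The converse is clear.
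\end{proof}

\begin{rem}
The closedness of $\Lambda$ is a version in several variables of the
$p$-adic criterion for the order sequence of a linear system, see
\cite{SV}. The estimate in Lemma \ref{digits}(1) is the one which
gives the minimum distance of the generalized Reed--Muller codes of
\cite{KLP}.
\end{rem}

\begin{Theorem}\label{main}
Suppose that $B$ has exponent $e$. For a suitable order on the pairs
$(\lambda,j)$, the set $\Lambda$ contains a multi-index $\mu$ with
$|\mu|=q$ which has an entry prime to $p$. Consequently
$\dim B\geq 2q-1$.
\end{Theorem}

\begin{proof}
Since $N_e\neq N_{e-1}^{[p]}$, Lemma \ref{descent} provides $h\in N_e$
and $\lambda\in I$ with $\Delta_\lambda^1h\notin N_e$. By Lemma
\ref{jacobian} and (\ref{rules}), $\theta(h)$ lies in $(u)^q$ but its
derivative with respect to $u_\lambda$ does not. So $\theta(h)$
contains a monomial $u^\alpha$ with $|\alpha|=q$ and
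$\alpha_{\lambda,0}\neq0$. Choose an order in which $(\lambda,0)$ is
the first pair. Then the lead index $\mu$ of $\theta(h)$ satisfies
$|\mu|=q$ and $\mu_{\lambda,0}\neq0$. By (\ref{dim}) and Lemmas
\ref{lead} and \ref{digits},
\begin{equation}\label{chain}
\dim B=\dim L_e/N_e\geq|\Lambda_{<q}|\geq
|\{\beta:\beta\preceq\mu,\ \beta\neq\mu\}|\geq 2q-1,
\end{equation}
which is the second assertion.
\end{proof}

\section{Hironaka schemes of minimal dimension}

We now examine equality in (\ref{chain}), keeping the notation of
section two. If $x_{m+1},\ldots,x_n$ lie in $\pp$, then $c_i=0$ for
$i>m$, and Lemma \ref{jacobian} shows that $B$ and its exponent are
unchanged when $\pp$ is regarded as a point of $\PP^m_\kk$. So nothing
is lost by excluding linear forms. We call $\pp$ \emph{extremal of
exponent $e$} if it has exponent $e$, contains no non-zero linear
form, and $\dim B=2q-1$.

For a vector $c\in\kk^{n+1}$ with an entry equal to $1$, we write
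$\pp(c,q)$ for the point of $\PP^n_\kk$ with coordinates
$(c_0^{1/q}:\cdots:c_n^{1/q})$.

\begin{Lemma}\label{shape}
Let $\Gamma$ be a closed set of $q$-reduced multi-indices which
contains a $q$-minimal $\mu$. If $\alpha\preceq\mu$ for all
$\alpha\in\Gamma_{<q}$, then $\Gamma=\{\alpha:\alpha\preceq\mu\}$.
\end{Lemma}

\begin{proof}
Otherwise some $\alpha\in\Gamma$ has a digit
$\alpha_{\lambda,j}>\mu_{\lambda,j}$, with $j<e$. As
$\mu_{\lambda,j}<p-1$, either $\mu_{\lambda,j}=0$, or else
$\mu_{\lambda,j}=1$, $j=0$ and $p>2$. In both cases the multi-index
$\beta$ whose only non-zero entry is
$\beta_\lambda=(\mu_{\lambda,j}+1)p^j$ has $|\beta|<q$. But
$\beta\preceq\alpha$ and $\beta\not\preceq\mu$, a contradiction.
\end{proof}

\begin{Proposition}\label{hyper}
The point $\pp$ is extremal of exponent $e$ if and only if $n+1=2q$ and
there are $h\in N_e$ and $\lambda\in I$ with
$\Delta^1_\lambda h\notin N_e$. In this case:
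\begin{enumerate}
\item $\HH=(h)$.
\item The $c_i$ lie in $\kk$ and are linearly independent over $\kk^q$.
\item For a suitable order, $\Lambda=\{\alpha:\alpha\preceq\mu\}$ with
$\mu$ $q$-minimal.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\pp$ be extremal. Then $h$ exists by Lemma \ref{descent}(2), and
equality holds throughout (\ref{chain}). So the $c_i$ lie in $\kk$ by
Lemma \ref{lead}(2), $\mu$ is $q$-minimal by Lemma \ref{digits}, and
(3) follows from Lemma \ref{shape}. A relation $\sum b_i^qc_i=0$ would
mean that $\sum b_ix_i\in\pp$, so (2) holds. As $\theta$ is injective,
Lemma \ref{lead}(3) gives $n+1=|\Lambda|=2q$.

Conversely, suppose that $n+1=2q$ and that $h$ exists. The exponent
$e'$ of $\pp$ is at least $e$ by Lemma \ref{descent}(2). Since
$0\neq h\in\HH$, Theorem \ref{main} gives
$2p^{e'}-1\leq\dim B\leq 2q-1$. Hence $e'=e$ and $\dim B=2q-1$, so
$N_e=\kk h$ by (\ref{dim}). Its proper subspace $N_{e-1}^{[p]}$ is
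zero, and so $N_j=0$ for all $j<e$. Thus $\pp$ is extremal and (1)
holds.
\end{proof}

Extremal points can be built one exponent at a time.

\begin{Proposition}\label{build}
Let $r=q/p$, $t\in\kk\setminus\kk^p$, $g=\sum_{i=1}^{2r}a_ix_i^r$ and
$c'\in\kk^{2r}$. Assume one of the following.
\begin{enumerate}
\item $e=1$, $g=x_1+bx_2$ and $c'=(-b,1)$, where $b\notin\kk^p(t)$.
\item $e\geq2$, and $\pp(c',r)$ is extremal of exponent $e-1$ with
Hilbert ideal $(g)$.
\end{enumerate}
Put $c_{i,j}=c_i'\,t^{r(p-1-j)}$ for $0\leq j<p$. Then $\pp(c,q)$ is
extremal of exponent $e$, and its Hilbert ideal is generated by
$h=\sum_{i,j}a_it^{jr}x_{i,j}^q$.
\end{Proposition}

\begin{proof}
Put $\eta=\sum T(a_i)c'_i$. From
$\sum_{j<p}X^jY^{p-1-j}=(X-Y)^{p-1}$ we obtain
\[\theta(h)=\eta\cdot(T(t)-t)^{q-r}.\]
The linear part $\ell_t$ of $T(t)-t$ is non-zero because
$t\notin\kk^p$. By Lemma \ref{jacobian} and Proposition \ref{hyper} it
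suffices to show that $\theta(h)\in(u)^q$ and that some partial
derivative of $\theta(h)$ has a non-zero component of degree $q-1$. In
this degree the relations $u_\lambda^q=0$ have no effect.

In case (1) we have $\eta=T(b)-b$. Its linear part $\ell_b$ is
independent of $\ell_t$, because $b$ and $t$ are $p$-independent. So
$\theta(h)\in(u)^p$, and a suitable linear combination of the partial
derivatives of $\ell_b\ell_t^{p-1}$ equals $\ell_t^{p-1}\neq0$.

In case (2), reducing $\eta$ modulo the $u_\lambda^r$ gives
$\theta'(g)$, where $\theta'$ is the map belonging to $\pp(c',r)$ in
degree $r$. So $\eta\in(u)^r$, and by Proposition \ref{hyper} some
$\partial\eta/\partial u_\lambda$ has a non-zero component $\psi$ of
degree $r-1$. Thus $\theta(h)\in(u)^q$. Since $p$ divides $q-r$, the
component of degree $q-1$ of $\partial\theta(h)/\partial u_\lambda$ is
$\psi\,\ell_t^{q-r}\neq0$.
\end{proof}

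It remains to show that every extremal point arises in this way. In
the next three lemmas $\pp=\pp(c,q)$ is extremal of exponent $e$, and
\[C=\sum\kk^qc_i\subseteq\kk.\]
This space contains $1$ and has dimension $2q$ over $\kk^q$. A linear
change of variables allows us to replace $c$ by any basis of $C$ which
contains $1$. The case $e=1$ is Mizutani's, and we include a proof for
completeness.

\begin{Lemma}\label{base}
If $e=1$, then $C=\kk^p(t)+b\,\kk^p(t)$ for some $t\notin\kk^p$ and
$b\notin\kk^p(t)$.
\end{Lemma}

\begin{proof}
Let $O_m\subseteq\kk^{2p}$ be spanned by the vectors obtained by
applying at most $m$ derivations of $\kk$ to $c$. It is spanned by the
$\partial^\alpha c$ with $|\alpha|\leq m$, where
$\partial^\alpha=\prod(\Delta_\lambda^1)^{\alpha_\lambda}$. Let
$h\in L_1$ have coefficient vector $a$. By the Leibniz rule and
induction on $m$, the conditions $\theta(h)\in(u)^{m+1}$ and
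$a\cdot O_m=0$ are both equivalent to
$\partial^\beta a\cdot\partial^\gamma c=0$ for all
$|\beta|+|\gamma|\leq m$. So $\dim O_m=|\Lambda_{<m+1}|$ by Lemma
\ref{lead}(3). By Proposition \ref{hyper} this is $3$ for $m=1$, it is
$5$ for $m=2$ if $p$ is odd, and it is $2p$ for large $m$.

As $c$ has an entry $1$, the matrix $(\Delta_\lambda^1c_i)$ has rank
two. So the field $F=\kk^p(C)$ has degree $p^2$ over $\kk^p$. If $p=2$
then $C=F$ and we are done. Let $p$ be odd. Computing with a $p$-basis
of $\kk$ which contains one of $F$ over $\kk^p$, we see that the above
dimensions are unchanged if $O_m$ is formed in $F^{2p}$, using the
two-dimensional $F$-space $\mathfrak{g}$ of derivations of $F$ over
$\kk^p$. We do so from now on.

The space $\bigoplus O_m/O_{m-1}$ is a cyclic module of dimension $2p$
over the symmetric algebra of $\mathfrak{g}$. It is annihilated by the
$p$th power of each $D\in\mathfrak{g}$, since $D^p$ is again a
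derivation, and by a non-zero quadric, since $\dim O_2/O_1=2$. If the
quadric had two independent linear factors over $\overline F$, the
module would have dimension at most $2p-1$. So the quadric is a
multiple of the square of some non-zero $D\in\mathfrak{g}$. This means
that $D^2c=D'c+fc$ with $D'\in\mathfrak{g}$ and $f\in F$.

Suppose that $D$ and $D'$ are independent. Filter $F^{2p}$ by applying
words in $D$ and $D'$ to $c$, where $D$ has weight $1$ and $D'$ has
weight $2$. The derivations $[D,D']$ and $D^p$ raise the filtration by
at most $2$. So the associated graded space is a cyclic module over
the polynomial ring $F[D,D']$ annihilated by $D^2-D'$ and $D^p$. Its
dimension is then at most $p$, which is false.

Hence $Fc+F\,Dc$ is stable under $D$. Each vector of its reduced
echelon basis is killed by $D$, because its image under $D$ lies in
the same space and vanishes in the pivot positions. It follows that
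$C\subseteq f_1F_0+f_2F_0$ for some $f_1,f_2\in F$, where $F_0=\ker D$.
As $F_0$ is a proper subfield of $F$ and $\dim C=2p$, we get
$F_0=\kk^p(t)$ with $t\notin\kk^p$, and $C=f_1F_0\oplus f_2F_0$. Now
extend $1$ to an $F_0$-basis $1,b$ of $C$.
\end{proof}

For $e\geq2$ we put $r=q/p$, $K=\kk^r$ and $C'=KC$. The field $K$ has
the $p$-basis $s_\lambda=t_\lambda^r$. Since
$\Delta_\lambda^r(b^r)=\Delta^1_\lambda(b)^r$, the operator
$\Delta_\lambda^r$ restricts to the derivation
$\partial_\lambda=\partial/\partial s_\lambda$ of $K$. Let
\[\pi:K^{2q}\longrightarrow C',\qquad \pi(a)=\sum a_ic_i .\]

\begin{Lemma}\label{down}
Let $e\geq2$.
\begin{enumerate}
\item We have $\dim_KC'=2r$. If $c'$ is a $K$-basis of $C'$ containing
$1$, then $\pp(c',r)$ is extremal of exponent $e-1$.
\item There are an element of $I$, which we denote by $0$, and
$\gamma_\lambda\in\kk$, almost all zero, with $\gamma_0=1$ and
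\begin{equation}\label{rankone}
\pi(\partial_\lambda a)=\gamma_\lambda\,\pi(\partial_0a)\qquad
\text{for all } a\in\ker\pi \text{ and }\lambda\in I.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose the order and $\mu$ as in Proposition \ref{hyper}. Let $\theta'$
and $\Lambda'$ belong to $\pp(c',r)$ in degree $r$. The $c_i$ and the
$c'_i$ span the same $K$-space, and $T_r$ is $K$-linear. So $\theta'$
and $\theta_r$ have the same image, and $\Lambda'=\Lambda(r)$. Now
$\theta_r(h)$ is obtained from $\theta(h)$ by deleting the monomials
which are not $r$-reduced. Therefore $\Lambda'_{<r}=\Lambda_{<r}$, and
$\Lambda'$ contains the $r$-minimal multi-index $\mu'\in\Lambda$
obtained from $\mu$ by deleting its digit in place $e-1$. Every
$\alpha\in\Lambda_{<r}$ satisfies $\alpha\preceq\mu'$, so
$|\Lambda'|=2r$ by Lemma \ref{shape}. The map $\theta'$ is injective,
as the $c_i'$ are independent over $K$. Hence $\dim_KC'=2r$ by Lemma
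\ref{lead}(3). Take $g$ such that $\theta'(g)$ has lead index $\mu'$,
and $\lambda$ with $\mu'_{\lambda,0}\neq0$. Then $\theta'(g)\in(u)^r$
and $\theta'(\Delta^1_\lambda g)\notin(u)^r$, so Lemma \ref{jacobian}
and Proposition \ref{hyper} complete the proof of (1).

For $a\in K^{2q}$ each $T(a_i)$ is a polynomial in the $u_\lambda^r$.
So for $a\in\ker\pi$ we have
\[\theta\Bigl(\sum a_ix_i^q\Bigr)\equiv
\sum_\lambda\pi(\partial_\lambda a)\,u_\lambda^r \pmod{(u)^{r+1}}.\]
If two of the forms on the right were independent over $\kk$, then by
taking $\kk$-linear combinations in $L_e$ we would find the
multi-indices of two different monomials $u_\lambda^r$ in $\Lambda$.
But $\mu$ has only one non-zero digit in place $e-1$. So these forms
are all multiples of one non-zero form $\sum\gamma_\lambda u_\lambda^r$,
and we may scale one of its coefficients to $1$.
\end{proof}

\begin{Lemma}\label{field}
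Let $e\geq2$. There is $s\in K\setminus\kk^q$ with $sC\subseteq C$.
\end{Lemma}

\begin{proof}
Let $K_0$ be the kernel of $\partial_0$ on $K$, so that $[K:K_0]=p$. By
(\ref{rankone}), $K_0^{2q}\cap\ker\pi$ is stable under all the
$\partial_\lambda$. If it were non-zero, repeated differentiation would
produce a non-zero element killed by every $\partial_\lambda$, that is,
a relation between the $c_i$ over $K^p=\kk^q$. So
$\pi:K_0^{2q}\to C'$ is injective. It is bijective, because
$\dim_{K_0}C'=2rp=2q$. For $\lambda\neq0$ we may therefore define
$P_\lambda\in\End_{\kk^q}(C')$ by
\[P_\lambda(\pi(a))=\pi(\partial_\lambda a),\qquad a\in K_0^{2q}.\]
These operators commute, satisfy $P_\lambda^p=0$, and have common
kernel $C$. It is thus enough to find $s\in K\setminus\kk^q$ such that
multiplication by $s$ commutes with every $P_\lambda$.

Let $f\in K$ and $w\in C'$. Write $w=\pi(a)$ and $fw=\pi(b)$ with
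$a,b\in K_0^{2q}$. Applying (\ref{rankone}) to $b-fa$ gives
\begin{equation}\label{comm}
P_\lambda(fw)-fP_\lambda(w)
=(\partial_\lambda f-\gamma_\lambda\partial_0f)\,w .
\end{equation}
Taking $f=s_0$ we see that $\gamma_\lambda C'\subseteq C'$, and that
$[s_0,P_\lambda]=\gamma_\lambda$ as operators on $C'$.

Suppose first that all $\gamma_\lambda$ lie in $K$. By (\ref{comm}) the
derivations $\delta_\lambda=\partial_\lambda-\gamma_\lambda\partial_0$
of $K$, for $\lambda\neq0$, are the restrictions of the maps
$[P_\lambda,-]$. So they commute and $\delta_\lambda^p=0$. Choose a
finite set $J\subseteq I$ such that $\gamma_\lambda=0$ for
$\lambda\notin J$ and all $\gamma_\lambda$ lie in
$K_J=\kk^q(s_\lambda:\lambda\in J)$. Note that $0\in J$. The field
$K_J$ has dimension $p^{|J|}$ over $\kk^q$. It is killed by
$\delta_\lambda$ for $\lambda\notin J$ and is stable under the
remaining $|J|-1$ derivations. Passing to the kernel of an operator
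with zero $p$th power divides the dimension by at most $p$. So the
common kernel in $K_J$ has dimension at least $p$, and we take for $s$
any element of it outside $\kk^q$.

Suppose now that $\gamma_\lambda\notin K$ for some $\lambda$. Let $z$ be
a central indeterminate, and for $\sigma\in I\setminus\{0\}$ put
\[Q_\sigma=P_\sigma+z\gamma_\sigma\in\End_{\kk^q}(C')[z].\]
The derivations $[s_0,-]$ and $d/dz$ agree on each $Q_\sigma$, and
hence on the ring which the $Q_\sigma$ generate. So an element
$\sum X_iz^i$ of this ring satisfies $(i+1)X_{i+1}=[s_0,X_i]$. In
particular, if $X_0=0$ then $X_i=0$ for all $i<p$. Applied to
$Q_\lambda^p$, this gives $Q_\lambda^p=z^p\gamma_\lambda^p$. Applied to
$[Q_\sigma,Q_\lambda]$, which has degree at most one in $z$, it gives
$[Q_\sigma,Q_\lambda]=0$. Hence $Q_\sigma$ commutes with
$z^p\gamma_\lambda^p$, and so every $P_\sigma$ commutes with
$\gamma_\lambda^p$. Let $i\geq1$ be least such that
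$s=\gamma_\lambda^{p^i}$ lies in $K$. Then $s\notin K^p=\kk^q$, and $s$
commutes with every $P_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Assertion (1) is Theorem \ref{main}. Assertion (3) follows from
Proposition \ref{build} by induction on $e$, since by Proposition
\ref{hyper} every extremal point of exponent $e-1$ has the form
$\pp(c',r)$.

In (2), a hypersurface in $2q$ variables has dimension $2q-1$. For the
converse let $\pp$ be extremal. If $e=1$, then by Lemma \ref{base} a
change of variables puts us in case (1) of Proposition \ref{build}. If
$e\geq2$, take $s$ from Lemma \ref{field} and write $s=t^r$, so that
$t\notin\kk^p$. Then $C$ is a vector space of dimension $2r$ over
$\kk^q(s)$. Let $c'$ be a basis containing $1$. It spans $C'$ over $K$,
so by Lemma \ref{down} it is a $K$-basis of $C'$ and $\pp(c',r)$ is
extremal of exponent $e-1$. By induction the Hilbert ideal of
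$\pp(c',r)$ is generated by a standard form $g$. The elements
$c'_is^{p-1-j}$ form a $\kk^q$-basis of $C$. After a change of
variables we are therefore in case (2) of Proposition \ref{build}, and
$\HH$ is generated by the form (\ref{step}).

Under the hypothesis of (4), standard forms exist in every degree $q$,
which settles $d=2q-1$. Replace $S$ and $\pp$ by $S[y]$ and $\pp S[y]$.
Then $\nu(\sum f_iy^i)=\min\nu(f_i)$, so a form involving $y$ has order
less than its degree. Thus $U$ and the exponent are unchanged, while
$\dim B$ increases by one.
\end{proof}

The uniqueness in Proposition \ref{miz} does not persist for larger
exponents.

\begin{eg}
Using the same $t$ at every step of the recursion, and making no
changes of variables, we obtain Mizutani's examples
\[\sum_{j=0}^{q-1}t^j(x_{1,j}^q+b\,x_{2,j}^q).\]
The field generated over $\kk^q$ by the ratios of the coefficients of
an additive form of degree $q$ is unaffected by scalars and by changes
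of variables. For these forms it has degree $q^2$. Now let $p=2$ and
let $a,b,t$ be $2$-independent. The form
\[x_0^4+ax_1^4+bx_2^4+abx_3^4+t^2(x_4^4+ax_5^4+bx_6^4+abx_7^4)\]
is standard, so it defines a Hironaka scheme of exponent $2$ and
dimension $7$. Here the field is $\kk^4(a,b,t^2)$, which has degree
$32$ rather than $16$.
\end{eg}

\section{Cones and near points}

Let $\mathcal{C}\subseteq\Spec S$ be a cone, that is, the subscheme
defined by a proper homogeneous ideal. For an extension $\kk'$ of
$\kk$, the \emph{directrix} $\Dir(\mathcal{C}_{\kk'})$ is the largest
linear subspace defined over $\kk'$ whose translations preserve
$\mathcal{C}_{\kk'}$. It can grow under purely inseparable extensions.
Over such an extension there is a unique point $\pp'$ above $\pp$. We
determine how large an extension is needed to bring $\pp'$ onto the
directrix.

\begin{Theorem}\label{directrix}
Let $m\geq0$, $\kk'=\kk^{1/p^m}$ and $M=1+p+\cdots+p^m$. If
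$\mathcal{C}$ is stable under translation by $B$ and
$\dim\mathcal{C}\leq 2p^M-2$, then
$\pp'\in\PP(\Dir(\mathcal{C}_{\kk'}))$.
\end{Theorem}

\begin{proof}
Choose $e>m$ which is at least the exponent of $B$, and put $q=p^e$ and
$\rho=q/p^m$. We claim that $\theta_\rho(N_e)=0$. Otherwise, by Lemma
\ref{jacobian}, $\Lambda(\rho)$ contains some $\alpha$ with
$|\alpha|\geq q$. As $\alpha$ is $\rho$-reduced, each unit in its digit
sum contributes at most $\rho/p=q/p^{m+1}$ to $|\alpha|$. So there is
$\alpha'\preceq\alpha$ with digit sum exactly $p^{m+1}=M(p-1)+1$, and
every $\beta\preceq\alpha'$ other than $\alpha'$ has $|\beta|<q$. By
(\ref{dim}) and Lemmas \ref{lead}(1) and \ref{digits}(1) we get
$\dim B\geq 2p^M-1$. This is impossible, since $B\subseteq\mathcal{C}$.

Let $W$ be the space of linear forms over $\kk'$ which lie in $\pp'$.
Since $(\kk')^q=\kk^\rho$, the claim and Lemma \ref{descent}(1) show
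that every element of $N_e$ is a linear combination of $q$th powers of
elements of $W$. The ideal generated by $W$ is prime, and $\HH$ has
the same radical as $N_eS$, so this ideal contains $\HH$. Thus the
linear subspace defined by $W$ lies in $B_{\kk'}$, and its translations
preserve $\mathcal{C}_{\kk'}$. It is therefore contained in the
directrix, and its projectivization contains $\pp'$.
\end{proof}

Now let $X$ be a closed subscheme of a regular excellent scheme $Z$.
Let $Y\subseteq X$ be a permissible centre, so that $Y$ is regular and
$X$ is normally flat along $Y$, and let $X'\to X$ be the blow-up in
$Y$. Let $x\in Y$ have residue field $\kk$ of characteristic $p$. The
fibre $\mathcal{C}$ at $x$ of the normal cone of $X$ along $Y$ is a cone
of dimension at most $\dim X$ in the normal space of $Y$ in $Z$, and
$\PP(\mathcal{C})$ is the fibre of $X'$ over $x$. A point $x'$ of this
fibre is \emph{near} to $x$ if the Hilbert--Samuel function, normalized
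as in \cite{CJS}, is the same at $x'$ as at $x$. By
\cite[Theorem~IV]{HironakaNum}, $\mathcal{C}$ is then stable under
translation by the Hironaka scheme of $x'$. So Theorem \ref{directrix}
has the following consequence.

\begin{Corollary}\label{near}
Suppose that $x'$ is near to $x$ and that
$\dim X\leq 2p^{1+p+\cdots+p^m}-2$. Then over $\kk'=\kk^{1/p^m}$ the
point above $x'$ lies in $\PP(\Dir(\mathcal{C}_{\kk'}))$. \qed
\end{Corollary}

For $m=0$ the hypothesis is $p\geq\frac12\dim X+1$, as in
\cite[Theorem~2.14]{CJS}. In characteristic two that case stops at
surfaces, whereas square roots suffice up to dimension $14$ and fourth
roots up to dimension $254$.

\begin{Proposition}
For every $p$ and $m$, the bounds on the dimension in Theorem
\ref{directrix} and Corollary \ref{near} are sharp.
\end{Proposition}

\begin{proof}
Let $q=p^{m+1}$, and let $\kk$ have the $p$-basis $t_0,\ldots,t_M$. Put
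$\mu=(1,p-1,\ldots,p-1)$, so that $|\mu|=q$. Take $2p^M$ variables
$x_\beta$ indexed by the $\beta\preceq\mu$, and set
\[h=\sum_{\beta\preceq\mu}t^\beta x_\beta^q,\qquad
c_\beta=\binom{\mu}{\beta}(-t)^{\mu-\beta}.\]
At $\pp=\pp(c,q)$ the binomial theorem gives $\theta(h)=u^\mu$, so $h$
has multiplicity $q$ at $\pp$ by Lemma \ref{jacobian}. The hypersurface
$X=\mathcal{C}$ defined by $h$ has dimension $2p^M-1$ and is stable
under $B$. Its multiplicity does not drop at the point $\pp$ of its
blow-up at the origin, so $\pp$ is a near point. However, the $t^\beta$
are linearly independent over $(\kk')^q=\kk^p$. So the origin is the
only $\kk'$-rational point of $\mathcal{C}$, and
$\PP(\Dir(\mathcal{C}_{\kk'}))$ is empty.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CJS}
{\sc V.~Cossart, U.~Jannsen and S.~Saito}, {\em Canonical embedded and
non-embedded resolution of singularities for excellent two-dimensional
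schemes}, arXiv:0905.2191.

\bibitem{ES}
{\sc J.~Elmer and M.~Sezer}, {\em Locally finite derivations and modular
coinvariants}, arXiv:1605.06363.

\bibitem{HironakaAdd}
{\sc H.~Hironaka}, {\em Additive groups associated with points of a
projective space}, Ann. of Math. (2), 92 (1970), pp.~327--334.

\bibitem{HironakaNum}
{\sc H.~Hironaka}, {\em Certain numerical characters of singularities},
J. Math. Kyoto Univ., 10 (1970), pp.~151--187.

\bibitem{KLP}
{\sc T.~Kasami, S.~Lin and W.~W. Peterson}, {\em New generalizations of
the Reed--Muller codes. I. Primitive codes}, IEEE Trans. Inform. Theory,
14 (1968), pp.~189--199.

\bibitem{Matsumura}
{\sc H.~Matsumura}, {\em Commutative Ring Theory}, Cambridge University
Press, 1986.

\bibitem{Mizutani}
{\sc H.~Mizutani}, {\em Hironaka's additive group schemes}, Nagoya Math.
J., 52 (1973), pp.~85--95.

\bibitem{Oda1}
{\sc T.~Oda}, {\em Hironaka's additive group scheme}, in Number Theory,
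Algebraic Geometry and Commutative Algebra, in honor of Yasuo Akizuki,
Kinokuniya, Tokyo, 1973, pp.~181--219.

\bibitem{Oda2}
{\sc T.~Oda}, {\em Hironaka's additive group scheme, II}, Publ. Res.
Inst. Math. Sci., 19 (1983), pp.~1163--1179.

\bibitem{SV}
{\sc K.-O. St\"ohr and J.~F. Voloch}, {\em Weierstrass points and curves
over finite fields}, Proc. London Math. Soc. (3), 52 (1986), pp.~1--19.

\end{thebibliography}

\end{document}
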